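\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{fact}[teo]{Fact}
\theoremstyle{definition}
\newtheorem{obs}[teo]{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\hG}{\widehat{\mathcal G}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cJ}{\mathcal J}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\sd}{\operatorname{sd}}

\begin{document}
\begin{center}
ON THE DEGREE OF O-MINIMAL HOMOTOPY CLASSES
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\footnotesize
ABSTRACT. By a theorem of Baro and Otero, the o-minimal homotopy sets of
semialgebraic sets agree with the semialgebraic ones. We bound the complexity
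of the semialgebraic maps and homotopies involved. In sharply o-minimal
structures the theorem holds with polynomial bounds, under its original
hypotheses. For the homotopy groups of a simply connected polyhedron we obtain
the optimal bound in every o-minimal structure: a definable map which satisfies
the B\'ezout inequalities of a map of degree $D$ is definably homotopic to a
semialgebraic map of degree $O(D)$. This determines the least degree in each
homotopy class up to a constant factor.
\end{quote}

\section{Introduction}
O-minimal homotopy theory rests on a comparison theorem of E.~Baro and M.~Otero
\cite[Theorem 3.1]{BO}, which reduces it to the theory of H.~Delfs and
M.~Knebusch \cite{DK}. It says that definable maps and homotopies between
semialgebraic sets can be replaced by semialgebraic ones. The theorem has been
extended to locally definable spaces \cite{BO2} and to weakly definable spaces
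\cite{P}; see also \cite{Sh,AB}. These results do not say how complicated the
replacements have to be. That question is the subject of this paper.

In Section~\ref{ssets} we prove the comparison theorem with polynomial bounds
for sharply o-minimal structures (Theorem~\ref{tpoly}). We deduce that two
semialgebraic maps from a closed and bounded set to a simply connected one
which are homotopic in any o-minimal structure have a semialgebraic homotopy of
complexity polynomial in theirs (Corollary~\ref{csimply}).

The main result is Theorem~\ref{tmain}. To a definable map
$f:(I^m,\partial I^m)\to(Y,y_0)$ we attach a number $b(f)$ by counting
intersections with affine subspaces. For semialgebraic $f$ it is at most the
degree of the graph. If $Y$ is a simply connected polyhedron, then $f$ is
definably homotopic to a semialgebraic map of degree $O(1+b(f))$. The bound is
optimal class by class, and it gives the exact order of growth of the number of
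classes of degree at most $D$ (Corollary~\ref{cgrowth}). The proof needs a form
of Curtis's connectivity theorem with polynomial bounds
(Section~\ref{scurtis}) and a construction of short cycles in free simplicial
groups (Section~\ref{sshort}). We prove the linear bound only for homotopy
groups, and we do not claim that the exponents in Section~\ref{ssets} are
optimal.

The analogous questions for Lipschitz constants go back to M.~Gromov \cite{Gr}.
The closest earlier quantitative work is that of F.~Manin \cite{M}, whose
theorem on Lipschitz homotopies we use twice. Loop groups were used in
\cite{FFWZ} to compute simplicial representatives of homotopy classes.
Proposition~\ref{pstraight} is in the spirit of Yomdin--Gromov
parametrizations and of the subdivisions of cylinders in \cite{BMO}. The
invariants $\eta_k$ below are a homological form of Chen's iterated integrals,
and the words $r_i$ of Section~\ref{sshort} are analogues of the compression
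words of \cite{GHR}.

\section{Preliminaries}
Throughout, $R$ is a real closed field, $\cR$ is an o-minimal expansion of it,
and $\cR_0$ is the pure field. Maps between spaces are continuous, $I=[0,1]$,
and $R^d$ carries the maximum norm. Homotopy sets are written as in \cite{BO}.

\begin{fact}[{\cite[3.1, 3.4 and 4.3]{BO}}]\label{fBO}
Let $(X,A)$, $(Y,B)$ be semialgebraic pairs and $C\subset X$ a semialgebraic
set, with $X$, $A$ and $C$ closed and bounded. For every semialgebraic
$h:(C,C\cap A)\to(Y,B)$, the natural map
$[(X,A),(Y,B)]_h^{\cR_0}\to[(X,A),(Y,B)]_h^{\cR}$ is bijective. For polyhedra
with rational vertices, the o-minimal homotopy sets and groups are the
classical ones of the real polyhedra.
\end{fact}

The last assertion also holds for o-minimal homology \cite{BeO}.

A semialgebraic set has \emph{complexity} at most $D$ if it is a Boolean
combination of sign conditions on polynomials whose degrees add up to at most
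$D$. Given a parameter $D\ge2$, we call it \emph{moderate} if its ambient
dimension is $O(1)$ and its complexity is $D^{O(1)}$. In a sharply o-minimal
expansion of the real field \cite{BNZ}, such as the restricted Pfaffian
structure, definable sets have a format and a degree. There \emph{moderate}
means format $O(1)$ and degree $D^{O(1)}$. A map is moderate if its graph is.
We use only the following properties.
\begin{itemize}
\item A formula of bounded length in moderate sets, with any parameters,
defines a moderate set. A union of $D^{O(1)}$ moderate sets is moderate.
\item Any $D^{O(1)}$ moderate sets have a compatible cylindrical decomposition
into $D^{O(1)}$ moderate cells.
\end{itemize}
For semialgebraic sets over any $R$ these are classical \cite{BPR}. In a
sharply o-minimal structure they hold after a change of filtration under which
moderate sets stay moderate. This is the main theorem of \cite{BNZ}, and we
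assume that the change has been made.

We now turn to simplicial groups. An element $w$ is a \emph{chain} if $d_jw=1$
for all $j>0$, and a \emph{cycle} if also $d_0w=1$. The homotopy groups are the
cycles modulo the boundaries $d_0v$ of chains $v$. A surjective homomorphism is
surjective on chains and gives a long exact sequence. \emph{Reduced} means
trivial in degree $0$. A \emph{cellular} group is built from the trivial one by
freely adjoining chains of positive degree with prescribed boundaries, called
\emph{cells}. In each degree it is free on the cells and their degeneracies,
and $|w|$ denotes word length. For a pointed simplicial set $K$, Milnor's group
$F[K]$ is free in degree $n$ on $K_n\setminus\{*\}$.

Write $\Gamma_q$ for the lower central series. Let $H$ be a free group with a
given basis and $V=H_{\rm ab}$. The Magnus expansion identifies
$\Gamma_qH/\Gamma_{q+1}H$ with the Lie power $L^qV\subset V^{\otimes q}$. We
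call the image of $w\in\Gamma_qH$ its \emph{leading term}. It has $\ell^1$-norm
at most $|w|^q$. By the Dynkin--Specht--Wever formula, $L^qV\otimes\Q$ is a
natural retract of $V^{\otimes q}\otimes\Q$, and for $\zeta\in L^qV$ the
element $q\zeta$ is the leading term of a word of length $O_q(\|\zeta\|_1)$.

\begin{fact}\label{falg}
(i) {\rm\cite{Cu}} If $G$ is cellular, or $G=F[K]$ with $K$ reduced, and
$c\ge2^{n+1}$, then $\pi_j\Gamma_cG=0$ for $j\le n$.\\
(ii) {\rm\cite{Qu}} For a bisimplicial group, the iterated homotopy groups
$\pi_a\pi_b$, taken in either order, are the $E^2$-term of a spectral sequence
converging to $\pi_{a+b}$ of the diagonal.\\
(iii) {\rm\cite{Os}} In a finitely generated nilpotent group, every subgroup is
finitely generated and at most polynomially distorted. For $g\in\Gamma_k$, the
power $g^s$ has length $O(|s|^{1/k})$.
\end{fact}

\begin{fact}[{\cite[Theorem A]{M}}]\label{fM}
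Let $X$, $Y$ be finite complexes, with $Y$ simply connected. Homotopic
$L$-Lipschitz maps $X\to Y$ have a homotopy whose Lipschitz constant is bounded
by a polynomial in $L$ depending only on $X$ and $Y$.
\end{fact}

For a pointed space $(Y,y_0)$, let $Z_k\subset Y^k$ consist of the
$(y_1,\dots,y_k)$ such that two consecutive terms of $y_0,y_1,\dots,y_k,y_0$
agree.

\begin{fact}[Beilinson; see {\cite[Theorem 1.1]{L}}]\label{fB}
Let $Q$ be a connected pointed graph and $\mathfrak a$ the augmentation ideal
of $\Q[\pi_1Q]$. Then $H_*(Q^k,Z_k;\Q)$ is concentrated in degree $k$, where it
is $\mathfrak a/\mathfrak a^{k+1}$. For a loop $\gamma$, the element
$\gamma-1$ corresponds to the simplex $(\gamma(t_1),\dots,\gamma(t_k))$,
$0\le t_1\le\dots\le t_k\le1$.
\end{fact}

\section{Polynomial bounds for the homotopy sets}\label{ssets}

\begin{teo}\label{tpoly}
Let $X,A,C,Y,B$ be as in Fact~\ref{fBO} and let $\cR$ be sharply o-minimal. For
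every format $\mathcal F$ there is $e$ such that the following hold for all
$D\ge2$ and all semialgebraic $h:(C,C\cap A)\to(Y,B)$ of complexity at most
$D$.\\
(i) A definable extension $f:(X,A)\to(Y,B)$ of $h$, of format $\mathcal F$ and
degree $D$, is definably homotopic relative to $h$ to a semialgebraic map of
complexity at most $D^e$.\\
(ii) If two semialgebraic extensions of $h$ of complexity at most $D$ have a
definable homotopy relative to $h$, of format $\mathcal F$ and degree $D$, then
they have a semialgebraic one of complexity at most $D^e$.
\end{teo}

Call a map $I^d\to I^d$ \emph{facial} if it sends each closed face into itself.
Facial maps are closed under composition and convex combination. An
\emph{$N$-cube} is a closed cube of the grid of mesh $1/N$ in $I^d$. The next
statement takes the place of the normal triangulations used in \cite{BO}. It
holds both in $\cR$ and in $\cR_0$.

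\begin{prop}\label{pstraight}
Given $D^{O(1)}$ moderate functions $f_a:I^d\to I$ and
$\varepsilon\ge D^{-O(1)}$, there are $N\le D^{O(1)}$ and a moderate facial map
$\phi$ such that each $f_a\phi$ has oscillation at most $\varepsilon$ on each
$N$-cube.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{tpoly}, assuming the proposition]
Part (ii) is part (i) for the pair $(X\times I,A\times I)$ and the subset
$X\times\{0,1\}\cup C\times I$. We prove (i).

\emph{Step 1: models.} Triangulate $(X,A,C)$ inside the standard simplex of
some $R^d$ and project radially onto $\{\max x_j=1\}$. Then $X$, $A$ and $C$
are unions of closed faces of $I^d$. Triangulate $(Y,B)$, subdivide
barycentrically, and realize the result in a standard simplex $\Delta$ with
$\nu$ vertices. An open simplex then lies in $Y$, or in $B$, exactly when its
last vertex does. These fixed homeomorphisms preserve moderateness. Let
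$Y'\subset Y$ and $B'\subset B$ be the closed subcomplexes spanned by the
vertices lying in $Y$ and in $B$.

Define $f^\flat(x)$ by multiplying the coordinate of $f(x)$ at a vertex $v$ by
$1$ if $v\in B$, by $\operatorname{dist}(x,A)$ if $v\in Y\setminus B$, and by
$0$ otherwise, and then normalizing. Here
$\operatorname{dist}(x,\emptyset)=1$. Then $f^\flat$ maps $(X,A)$ to $(Y',B')$,
and the straight homotopy from $f$ to $f^\flat$ is a homotopy of maps to
$(Y,B)$. The restriction $h^\flat=f^\flat|_C$ is semialgebraic and moderate.

Put $\kappa=1/(2\nu)$. Let $\mu:\Delta\to\Delta$ replace each coordinate $y_v$
by $\max(y_v-\kappa,0)$ and then normalize. Observe that
\begin{equation}\label{emu}
|y-y'|\le\kappa\ \Longrightarrow\
\mu(y)\text{ lies in the smallest closed face containing }y'.
\end{equation}

\emph{Step 2: restoring $h$.} Call $(\chi,g)$ \emph{compatible} if $\chi$ is
facial, $g:X\to\Delta$, the map $\mu g$ sends $(X,A)$ to $(Y',B')$, and
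$|g-h^\flat\chi|\le\kappa$ on $C$. We then have a homotopy $\gamma$ of maps
$(C,C\cap A)\to(Y,B)$ from $\mu g|_C$ to $h$. It goes straight to
$h^\flat\chi$, then straight to $h\chi$, and then along
$h\circ((1-s)\chi+s\,\mathrm{id})$.

Fix the usual semialgebraic retraction
$r:X\times I\to X\times\{0\}\cup C\times I$, which preserves $\sigma\times I$
for each closed face $\sigma$ of $X$. Put
\[
\Theta(\chi,g)=(\mu g\cup\gamma)\circ r(\cdot,1).
\]
This is a map of pairs extending $h$. A homotopy of compatible pairs gives a
homotopy relative to $h$.

Suppose that $|g-f^\flat\chi|\le\kappa$ on all of $X$. The same formulas then
extend $\gamma$ to a homotopy of maps of pairs from $\mu g$ to $f$. Composing
it with the segments from $r(x,1)$ to $(x,1)$ shows that
$\Theta(\chi,g)\sim_h f$.

\emph{Step 3: interpolation.} Extend the coordinates of $h^\flat$ and of
$f^\flat$ to $I^d$ by formula \eqref{etietze} below. The proposition, applied
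in $\cR_0$, gives a semialgebraic $\psi$ such that $h^\flat\psi$ oscillates by
at most $\kappa/4$ on $N_1$-cubes. Applied in $\cR$, it gives $\phi$ such that,
on $N$-cubes, $f^\flat\psi\phi$ oscillates by at most $\kappa/2$ and $\phi$
itself by at most $1/N_1$.

Let $g$ and $\phi_0$ be the multilinear interpolations of $f^\flat\psi\phi$ and
$\phi$ on the $N$-cubes, and put $\phi_s=(1-s)\phi_0+s\phi$. Then
$|g-f^\flat\psi\phi|\le\kappa/2$ on $X$ and $|\phi_s-\phi|\le1/N_1$. Hence
$|g-h^\flat\psi\phi_s|\le\kappa$ on $C$, and all the pairs $(\psi\phi_s,g)$ are
compatible. Thus
\[
f\sim_h\Theta(\psi\phi,g)\sim_h\Theta(\psi\phi_0,g),
\]
and the last map is semialgebraic and moderate.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pstraight}]
A moderate function $\zeta:S\to I$ on a nonempty closed and bounded set has a
moderate extension with values in $I$, given outside $S$ by the Tietze formula
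\begin{equation}\label{etietze}
x\longmapsto\min_{y\in S}\frac{(1+\zeta(y))\,|x-y|}{\operatorname{dist}(x,S)}-1.
\end{equation}
We use induction on $d$, the case $d=0$ being trivial. Put
$\eta=\varepsilon/5$ and write $x=(x',t)$. Take a cylindrical decomposition of
$I^d$ into $D^{O(1)}$ moderate cells, on each of which every $f_a$ oscillates
by at most $\eta$. List the cells of the base $I^{d-1}$ in the lexicographic
order of their types in $\{0,1\}^{d-1}$. The frontier of a cell $E$ lies in
earlier cells. Indeed, a frontier point either projects to the frontier of the
base of $E$, or lies on a graph bounding the band $E$.

Let $\Xi$ be a finite set of functions $I^{d-1}\to I$ containing $0$ and $1$.
Say that $\Xi$ is \emph{fine at $x'$} if each $f_a(x',\cdot)$ oscillates by
less than $2\eta$ between consecutive values of $\Xi$ at $x'$. This condition
is open in $x'$ and persists when $\Xi$ grows.

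Suppose that $\Xi$ is fine on all cells before $E$. The points of
$\overline E$ where it is not fine form a closed and bounded subset of $E$. For
some $\delta>0$ they therefore lie in the moderate closed set
\[
S=\{x'\in\overline E:\operatorname{dist}(x',\overline E\setminus E)\ge\delta\}.
\]
Restrict to $S$ the functions whose graphs are cells over $E$, extend them by
\eqref{etietze}, and add them to $\Xi$. Now $\Xi$ is also fine on $E$.

In the end $\Xi$ is fine everywhere and consists of $D^{O(1)}$ moderate
functions. Rearrange their values as $0=\xi_0\le\dots\le\xi_M=1$. The $\xi_j$
are continuous. They are moderate, because their graphs are unions of cells of
a decomposition compatible with the graphs of $\Xi$. Apply the induction
hypothesis to $\eta$ and the functions $f_a(x',\xi_j(x'))$, obtaining $\phi'$
and $N'$. Put
\[
\phi(x',j/M)=(\phi'(x'),\xi_j(\phi'(x')))
\]
and interpolate linearly in $t$. On an $MN'$-cube, $f_a\phi$ oscillates by at
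most $2\eta+\eta+2\eta=\varepsilon$.
\end{proof}

With the estimates omitted, these arguments prove the bijection of
Fact~\ref{fBO} in every o-minimal structure. For simply connected targets, no
information about the definable homotopy is needed.

\begin{cor}\label{csimply}
Let $\cR$ be arbitrary. Let $X$ be a closed and bounded semialgebraic set and
$Y$ a simply connected semialgebraic set. There is $e$ such that definably
homotopic semialgebraic maps $X\to Y$ of complexity at most $D$, where $D\ge2$,
have a semialgebraic homotopy of complexity at most $D^e$.
\end{cor}
\begin{proof}
Run the proof of Theorem~\ref{tpoly} in $\cR_0$ with $A=C=\emptyset$, moving
the values of $g$ at grid points by less than $\kappa/2$ to make them rational.
The homotopy of Step~2 is then a moderate homotopy from each given map to a map
$\mu g:X\to Y'$ which is defined over $\Q$ and is $D^{O(1)}$-Lipschitz.

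By Facts~\ref{fBO} and~\ref{fM}, the two new maps have a $D^{O(1)}$-Lipschitz
homotopy $H$ in $Y'$ over the reals. Let $H'$ be a piecewise multilinear
approximation within $\kappa$ of $H$, with rational values on a grid of mesh
$D^{-O(1)}$. By \eqref{emu}, $\mu H'$ takes values in $Y'$, and its ends are
joined to those of $H$ by straight homotopies. The resulting homotopy is
moderate and defined over $\Q$, so it transfers to $R$.
\end{proof}

\begin{obs}
Some hypothesis on $\pi_1Y$ is necessary. For loops defined over $\Q$, the
existence of a null-homotopy of given complexity is decidable, by Tarski's
theorem. So there is no recursive bound if $\pi_1Y$ has unsolvable word
problem.
\end{obs}

\section{Optimal bounds for the homotopy groups}\label{sgroups}
From now on $\cR$ is arbitrary. Let $Y\subset R^d$ be a simply connected closed
and bounded polyhedron with rational vertices, and let $y_0$ be a vertex. Fix
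$m=n+1\ge2$. Implied constants in this section depend only on $Y$ and $m$.

For a semialgebraic map $g$ on $I^m$, let $\deg g$ be the degree of the Zariski
closure of its graph, that is, the sum of the degrees of the irreducible
components. For a definable $f:(I^m,\partial I^m)\to(Y,y_0)$, put
\[
f^{[k]}:I^n\times I^k\to R^{kd},\qquad
(u,t_1,\dots,t_k)\mapsto(f(u,t_1),\dots,f(u,t_k)).
\]
Given an affine subspace of codimension $n+k$, count the interior points near
which $f^{[k]}$ is $C^1$ and at which it meets that subspace transversally. By
o-minimality the count has a finite maximum $b_k(f)$, taken to be $0$ if there
is no such subspace. The \textbf{B\'ezout number} of $f$ is
\[
b(f)=\max_{1\le k\le n}b_k(f)^{1/k}.
\]

The map $f^{[k]}$ sends the boundary of $\Pi=I^n\times\{t_1\le\dots\le t_k\}$
into $Z_k$. The image of the fundamental class defines a map
\[
\eta_k:\pi_m(Y,y_0)^{\cR}\to H_{n+k}(Y^k,Z_k;\Q).
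\]
It is a homomorphism, since sums can be formed in the variable $u_1$. For
$k=1$ it is the Hurewicz map. Fix norms on these homology groups and put
\[
\|\alpha\|=1+\max_{1\le k\le n}|\eta_k(\alpha)|^{1/k},\qquad
\Phi_k=\bigcap_{j<k}\ker\eta_j ,
\]
so that $\Phi_1$ is the whole group.

\begin{teo}\label{tmain}
Every definable map $f:(I^m,\partial I^m)\to(Y,y_0)$ is definably homotopic,
relative to $\partial I^m$, to a semialgebraic map of degree $O(1+b(f))$. More
precisely:\\
(i) $b(g)\le\deg g$ for every semialgebraic $g$;\\
(ii) $\|[f]\|=O(1+b(f))$ for every definable $f$;\\
(iii) every $\alpha\in\pi_m(Y,y_0)^{\cR}$ has a semialgebraic representative of
degree $O(\|\alpha\|)$.\\
Hence $\|\alpha\|$, the least value of $1+b(f)$ on $\alpha$, and the least
degree of a semialgebraic map in $\alpha$ agree up to constant factors.
\end{teo}

\begin{proof}[Proof of (i) and (ii)]
(i) Let $W$ be the Zariski closure of the graph. Take an affine subspace
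$\Lambda$ with $b_k(g)$ transverse points. After a small generic translation of
$\Lambda$, these points persist and avoid any given nowhere dense semialgebraic
set. So we may assume that, for each of them, all the points
$(u,t_j,g(u,t_j))$ are smooth points of $W$ near which $g$ is Nash. Intersect
$W^k$ with the affine subspace on which the $k$ copies of $u$ agree and the
$k$-tuple of values lies in $\Lambda$. At our points the Zariski tangent space
of this intersection is zero, so they are isolated over $R[\sqrt{-1}]$.
B\'ezout's inequality gives $b_k(g)\le(\deg g)^k$.

(ii) We use the Federer--Fleming projection. Fix a linear triangulation of
$(Y^k,Z_k)$. Push the image of $f^{[k]}|_\Pi$ into the $(n+k)$-skeleton by
successive radial projections, from points that it misses. This gives a
homotopic map of pairs $f'$. On an open dense subset of $\Pi$, the map
$f^{[k]}$ is $C^1$, and $f'$ is locally $\omega\circ f^{[k]}$ for one of $O(1)$
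projective maps $\omega$, indexed by flags of simplices. We extend each
$\omega$ to $R^{kd}$ by an affine projection.

Let $y$ be a generic point of an $(n+k)$-simplex $\sigma\not\subset Z_k$. Its
preimages under $f'$ lie in that open set and are regular points. At each of
them, $f^{[k]}$ is transverse to the affine span of some $\omega^{-1}(y)$,
which has codimension $n+k$. So there are $O(b_k(f))$ preimages. Their signed
number is the coefficient of $\sigma$ in a simplicial cycle representing
$\eta_k[f]$.
\end{proof}

To prove (iii) we pass from words to maps. Let $Q$ be a simplicial object in
finite connected pointed directed graphs, whose operators send edges to edges.
Let $P_j=\pi_1Q_j$, and let $T_j$ be the universal cover of $Q_j$, with root
$o$. Then $|T|\to|Q|$ is a principal $|P|$-bundle with contractible total
space, so $\pi_nP\cong\pi_{n+1}|Q|$.

Let $w$ be an $n$-cycle of $P$ and $\ell\ge1$ an integer with
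$\operatorname{dist}(o,wo)\le\ell$. Let $\gamma:[0,\ell]\to T_n$ follow the
geodesic from $o$ to $wo$ at unit speed and then stop. To \emph{truncate} a
point of a tree at height $s$ is to move it towards $o$ until its distance from
$o$ is at most $s$. Consider the simplex
\[
\mathsf D=\{(u_0,\dots,u_n):\textstyle\sum u_j=1,\ u_j\ge-1\}\supset\Delta^n.
\]
Write $u=u^+-u^-$ for the positive and negative parts, and let
$\bar u\in\Delta^n$ be the normalization of $u^+$. For
$\emptyset\ne S\subsetneq\{0,\dots,n\}$, put
\[
g_S(u)=\max\bigl(0,\ \min_{j\notin S}u_j^--\max_{j\in S}u_j^-\bigr),\qquad
s_S(u)=\ell\max(0,1-n\,g_S(u)).
\]
The sets $S$ with $g_S(u)>0$ are nested and contain the support of $\bar u$.
Start with $\gamma(\ell t)$ and go through these sets in decreasing order. For
each one, pass to the face $S$ and truncate at height $s_S(u)$. If $q$ is the
resulting point, put
\[
\widetilde\theta_w(u,t)=(\bar u,q),\qquad (u,t)\in\mathsf D\times I.
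\]
Face operators do not increase heights, so truncation at height $\ell$ does
nothing. It follows that $\widetilde\theta_w$ is continuous and
$O(\ell)$-Lipschitz. This is true even as a map to the fat realization $\|T\|$,
in which degeneracies are ignored.

On $\partial\mathsf D$ the positive $g_S$ add up to $1$, and there are at most
$n$ of them. Hence some $s_S$ vanishes there, and $q=o$. Also $q=o$ for $t=0$.
For $t=1$ we have $q=wo$ on $\Delta^n$ and $q=o$ elsewhere. So
$\widetilde\theta_w$ contracts in $|T|$ the sphere $w$ of the fibre $|P|$. Its
projection $\theta_w:\mathsf D\times I\to|Q|$ therefore represents $[w]$, for a
suitable orientation.

We apply this to Waldhausen's model of the loop group \cite{W}. Order the
vertices of $Y$ and view $Y$ as a simplicial set. Let $Q_j$ have vertex set
$Y_j\sqcup Y_0$ and edge set $Y_{j+1}$, where $\sigma$ joins $d_{j+1}\sigma$ to
the last vertex of $\sigma$. The base point is $y_0\in Y_0$. Sending
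$(u,s)\in\Delta^j\times I$, on the edge $\sigma$, to the point $((1-s)u,s)$ of
$\sigma$ defines a homotopy equivalence $|Q|\to Y$. We identify $\pi_nP$ with
$\pi_m(Y,y_0)^{\cR}$.

\begin{lema}\label{lreal}
The class of an $n$-cycle of $P$ of length $\ell\ge1$ has a semialgebraic
representative of degree $O(\ell)$.
\end{lema}
\begin{proof}
Word length is comparable to distance in $T_n$. The point $q$ is a vertex, or
lies on an edge with coordinate $\pm\ell t+j$ or $\pm s_S(u)+j$, for an integer
$j=O(\ell)$. The graphs $Q_0,\dots,Q_n$ have finitely many edges. Compose
$\theta_w$ with $|Q|\to Y$ and with a fixed rational piecewise linear
homeomorphism $I^n\to\mathsf D$. The graph of the composite lies in the graphs
of $O(\ell)$ rational maps of bounded degree. It is defined over $\Q$, so it
transfers to $R$.
\end{proof}

By the rational Hurewicz theorem, there is a rational equivalence to $Y$ from a
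finite complex with one vertex, no edges and zero cellular differential. By
\cite{K}, it corresponds to a homomorphism $G\to P$, where $G$ is a cellular
group with finitely many cells $x$ and $d_0x\in\Gamma_2G$ for all of them. We
call such a group $G$ \emph{minimal}. The homomorphism is a rational
equivalence, and so is its abelianization.

\begin{lema}\label{lfilt}
Every element of $\Phi_k$ has a positive multiple represented by a cycle of
$\Gamma_kG$. The group $\Phi_{n+1}$ is finite.
\end{lema}
\begin{proof}
The pair $(|Q|^j,Z_j)$ is the realization of the simplicial pair $(Q^j,Z_j)$.
By Fact~\ref{fB}, its skeletal spectral sequence gives
\[
H_{n+j}(Y^j,Z_j;\Q)\cong\pi_n(\mathfrak a_P/\mathfrak a_P^{j+1}),
\]
where $\mathfrak a_P\subset\Q[P]$ is the augmentation ideal. The point $\bar u$
does not depend on $t$. So the cycle $\theta_w^{[j]}$ lies in the $n$th stage
of the skeletal filtration, and modulo the previous stage it is $\Delta^n$
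times the simplex of Fact~\ref{fB}. Thus $\eta_j[w]=\pm[w-1]$. We may replace
$P$ by $G$ here, since the quotients $\mathfrak a^q/\mathfrak a^{q+1}$ are
tensor powers of the rational abelianization.

Let $k\ge2$, and let $w$ be a cycle of $G$ representing a multiple of the given
element. Then $[w-1]=0$ in $\pi_n(\mathfrak a_G/\mathfrak a_G^k)$. Let
$\mathfrak l$ be the Malcev Lie algebra of $G/\Gamma_k$. The linear extension
of $\log:G\to\mathfrak l$ kills $\mathfrak a_G^k$, because
$\log(g_1^{e_1}\cdots g_k^{e_k})$ is a polynomial of degree less than $k$ in
the $e_j$. Hence $[\log w]=0$ in
$\pi_n\mathfrak l=\pi_n(G/\Gamma_k)\otimes\Q$. This proves the first assertion.

Since $G$ is reduced, $G_{\rm ab}^{\otimes q}$ is $(q-1)$-connected. Together
with Fact~\ref{falg}(i), this gives $\pi_n(\Gamma_{n+1}G)\otimes\Q=0$. The
second assertion follows, as $\pi_mY$ is finitely generated.
\end{proof}

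The remaining ingredient will be proved in Section~\ref{sshort}.

\begin{prop}\label{pshort}
Let $G$ be minimal and let $z$ be an $n$-cycle of $\Gamma_kG$. There is $N\ge1$
such that, for all $i\ge0$, the class $N2^{ki}[z]\in\pi_nG$ is represented by a
cycle of length $O(2^i)$. The implied constant depends on $G$ and $z$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{tmain}(iii), assuming the proposition]
Let $\beta\in\Phi_k$. By Lemma~\ref{lfilt} and the proposition, there is $N$
such that $N2^{ki}\beta$ is represented in $P$ with length $O(2^i)$. Divide an
integer $s$ by $N$ and expand the quotient in base $2^k$. This shows that
$s\beta$ is represented with length $O(1+|s|^{1/k})$.

The map $\eta_k$ embeds $\Phi_k/\Phi_{k+1}$ in a rational vector space. For
$k\le n$, choose $\beta_{kj}\in\Phi_k$ giving a basis of this quotient. Up to
an element of the finite group $\Phi_{n+1}$, we have
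$\alpha=\sum s_{kj}\beta_{kj}$. Applying $\eta_1,\eta_2,\dots$ in turn gives
\begin{equation}\label{enorm}
\|\alpha\|\asymp1+\max_{k,j}|s_{kj}|^{1/k}.
\end{equation}
So $\alpha$ is represented by a product of cycles of total length
$O(\|\alpha\|)$, and Lemma~\ref{lreal} applies.
\end{proof}

We obtain an analogue of the Bass--Guivarc'h formula for nilpotent groups.

\begin{cor}\label{cgrowth}
Let $Y$ be any simply connected semialgebraic set and $m\ge2$.\\
(i) For $\alpha\in\Phi_k\setminus\Phi_{k+1}$, the least degree of a
semialgebraic representative of $s\alpha$ is $\asymp s^{1/k}$ as
$s\to\infty$.\\
(ii) The number of elements of $\pi_m(Y,y_0)^{\cR}$ with a semialgebraic
representative of degree at most $D$ is $\asymp D^e$ as $D\to\infty$, where
$e=\sum_k k\operatorname{rank}(\Phi_k/\Phi_{k+1})$.
\end{cor}
\begin{proof}
For polyhedra this follows from Theorem~\ref{tmain} and \eqref{enorm}. In
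general, $Y$ is semialgebraically homotopy equivalent to a polyhedron, and the
$\Phi_k$ are homotopy invariants. So it suffices to show that
$\deg(rg)=O(\deg g)$ for a fixed semialgebraic map $r$.

Partition the domain of $r$ so that, on each piece, each coordinate of $r(y)$
is a simple root of a fixed polynomial $p_j(y,\cdot)$. Let $W$ be the Zariski
closure of the graph of $g$. Each component of the Zariski closure of the graph
of $(g,rg)$ is a component of the set defined by $W$ and the equations $p_j=0$
of one piece. Now use B\'ezout's inequality and project.
\end{proof}

\section{A polynomial connectivity theorem}\label{scurtis}
Let $(H_i)_{i\ge0}$ be reduced simplicial groups which in each degree are free
with a given basis. Write $\poly(i)$ for any bound of the form $M(i+1)^M$. We
call $(H_i)$ \emph{admissible} if each face and degeneracy operator sends basis
elements to words of length at most $\poly(i)$. There is no condition on the
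ranks.

A sequence of elements $w_i\in H_i$ of one degree is \emph{small} if
$|w_i|\le\poly(i)$. For tensors we use the $\ell^1$-norm instead of length. The
small sequences form a simplicial group $\mathcal H$. Let $\mathcal H^q$
consist of those with $w_i\in\Gamma_qH_i$ for all $i$.

\begin{prop}\label{pcurtis}
If $(H_i)$ is admissible and $c\ge2^{n+1}$, then $\pi_j\mathcal H^c=0$ for
$j\le n$.
\end{prop}

A class of cycles has fillings of polynomially bounded length if and only if
each small sequence from the class has a small sequence of fillings. To see the
nontrivial direction, take as $i$th term a cycle of length at most $i$ whose
shortest filling is as long as possible, or is longer than $2^i$. We use both
formulations. We begin with a fixed group.

\begin{lema}\label{lfixed}
Let $K$ be a finite reduced simplicial set, $G=F[K]$, $1\le j\le n$ and
$c\ge2^{n+1}$. Every $j$-cycle $w$ of $\Gamma_cG$ bounds a chain of $\Gamma_cG$
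of length $\poly(|w|)$.
\end{lema}
\begin{proof}
For a simplicial group $H$, let $EH$ be the bisimplicial set
$(a,b)\mapsto H_a^{b+1}$, and put $BH=H\backslash EH$. The \emph{size} of a
simplex of $EG$ is the greatest length of its entries. The size of a simplex of
$BG$ is the least size of a lift. Let $\cG$ be the group of small sequences in
$G$. Then $B\cG$ consists of the sequences of simplices of size $\poly(i)$, and
$\pi_{j+1}B\cG=\pi_j\cG$.

We use fat realizations, with the standard metric on each cell, and work in a
skeleton of fixed large dimension. A sequence of maps into $\|EG\|$ or $\|BG\|$
is \emph{small} if the Lipschitz constants and the sizes of the cells met are
$\poly(i)$.

\smallskip\noindent\emph{Claim. A Lipschitz map $\beta:S^{j+1}\to\|B\cG\|$ is
null-homotopic if its components $\beta_i:S^{j+1}\to\|BG\|$ have a small
sequence of null-homotopies.}\smallskip

Assume the claim, and let $w=(w_i)$ be a $j$-cycle of $\cG^c$. Let $Q_a$ be the
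graph with two vertices and edge set $K_a$. Then $\pi_1Q=G$, and collapsing the
lifts of the base edge gives an equivariant map $T\to EG$. The maps
$\widetilde\theta_{w_i}$ of Section~\ref{sgroups} thus form a small sequence of
discs in $\|EG\|$. Their boundaries are the components of a single Lipschitz
sphere in $\|\cG\|$. Fill this sphere by a Lipschitz disc $e$ in the
contractible space $\|E\cG\|$. Inserting a first entry $1$ gives a conical
contraction of $\|EG\|$ which does not increase sizes. So the discs $e_i$ and
$\widetilde\theta_{w_i}$ are joined by small homotopies fixing the boundary.

Project to $B\cG$ and $BG$. The boundary goes to the contractible fat
realization of the base point, where we cap it off by a fixed disc. Then $e$
becomes a sphere $\beta$ representing $[w]$. The disc $\widetilde\theta_{w_i}$
becomes a sphere representing $[w_i]$ in a finite simply connected skeleton of
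$\|Q\|$. Now $[w_i]=0$ by Fact~\ref{falg}(i). So Fact~\ref{fM} and the claim
give $[w]=0$ in $\pi_j\cG$. That is, $w_i=d_0v_i$ for a small sequence of
chains $v_i$ of $G$.

The image of $v_i$ in $G/\Gamma_c$ is a cycle. Every $(j+1)$-cycle of
$G/\Gamma_c$ lifts to a cycle of $G$, because $\pi_j\Gamma_cG=0$. By
Fact~\ref{falg}(iii), the images of the $v_i$ have a small sequence of such
lifts $z_i$. The chains $v_iz_i^{-1}$ are as required.

\emph{Proof of the claim.} The diagonal of $BH$ is a Kan complex for every $H$,
being the quotient of a simplicial group by a subgroup. Apply this to the group
of sequences in $G$ of length $O(\ell_i)$, for arbitrary $\ell_i\ge1$. It
follows that, in the diagonal $Z$ of $BG$, a horn of bounded dimension and size
at most $\ell$ has a filler of size $O(\ell)$.

The second barycentric subdivision of $\|BG\|$ is an ordered simplicial
complex. Last vertex maps give a natural weak equivalence from it to $Z$ which
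does not increase sizes. We may assume that $\beta$ is simplicial and order
preserving on the boundary of a triangulated ball $\Sigma$. The mesh of
$\sd^r\Sigma$ decreases geometrically. Simplicial approximation of the
null-homotopies, followed by one more subdivision, therefore gives maps
$\sd^r\Sigma\to Z$ of size $\poly(i)$, with $r=O(\log(i+2))$. Let $\lambda$ be
the last vertex map. By contiguity, the boundary values are joined to
$\beta_i\lambda^r$ by two simplicial homotopies. Extending these by horn
filling, we may assume that the boundary values equal $\beta_i\lambda^r$.

We now remove one subdivision at a time. Our map is a map
$\sd^{r-1}\Sigma\to\operatorname{Ex}Z$ sending the boundary into $Z$, where
$\operatorname{Ex}$ is Kan's right adjoint of $\sd$. The inclusion
$Z\to\operatorname{Ex}Z$ is a weak equivalence of Kan complexes. So the map can
be deformed into $Z$, relative to the boundary, simplex by simplex in order of
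dimension. In each dimension, the problem for one simplex is an instance of a
universal problem posed on a finite simplicial set. A solution in the Kan
completion of that set uses finitely many horn fillers. Hence the deformation
multiplies sizes by at most a constant $M$, independent of $r$ and $i$. After
$r$ rounds we have maps $\Sigma\to Z$ which extend the $\beta_i$ and have size
$M^r\poly(i)=\poly(i)$. Together they form a null-homotopy of $\beta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pcurtis}]
\emph{Step 1: $H_i=F[K_i]$, where $K_i$ is any wedge of copies of the
simplicial sets $\Delta^p/(\text{vertices})$, $1\le p\le n+1$.} We show by
descending induction on $r$ that there is a polynomial filling bound in
$\Gamma_c$ for those cycles of $\Gamma_c$ which are killed by collapsing any
one of $r$ chosen summands. The case $r=0$ is what we want.

Let $r=n+1$. Give each chosen summand its own simplicial degree, and the rest
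of the wedge one more. The small sequences in $\Gamma_c$ killed by each of the
$r$ collapses then form an $(r+1)$-simplicial group. It is trivial whenever one
of the first $r$ degrees is $0$. By Fact~\ref{falg}(ii), applied $r$ times, its
diagonal is $(r-1)$-connected, as needed.

Let $r\le n$. A cycle $w$ involves $l\le|w|$ further summands. Let $w_s$ be
obtained from $w$ by collapsing all of these except the first $s$. Then
\[
w=(w_lw_{l-1}^{-1})\cdots(w_1w_0^{-1})\,w_0 .
\]
The cycle $w_sw_{s-1}^{-1}$ is killed by collapsing any chosen summand, and
also by collapsing the $s$th further one. So the induction hypothesis applies
to it. The cycle $w_0$ lies in one of finitely many fixed groups, and
Lemma~\ref{lfixed} applies to it.

\emph{Step 2: $H_i=F[K_i]$, with $K_i$ any reduced simplicial set.} The functor
sending a reduced simplicial set to its pointed sets of simplices of degrees
$1,\dots,n+1$ has a left adjoint, whose values are wedges as in Step~1. Let
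$\mathsf L$ be the associated comonad. Let $M_{ab}$ be the group of small
sequences in $\Gamma_cF[\mathsf L^{a+1}K_i]_b$. For $b\le n+1$, the
augmentation $M_{\bullet b}\to\mathcal H^c_b$ has an extra degeneracy, since it
has one on pointed sets and maps of bases do not increase length. Each
$M_{a\bullet}$ is $n$-connected by Step~1. By Fact~\ref{falg}(ii), so is
$\mathcal H^c$.

\emph{Step 3: the general case.} Use the comonad $\mathsf FH=F[H]$ on reduced
simplicial groups. Define the \emph{weight} of an element of $H_i$ to be its
length. Define the weight of a reduced word of $\mathsf F^{a+1}H_i$ to be the
sum of the weights of its letters. Let $M_{ab}$ consist of the sequences in
$\Gamma_c(\mathsf F^{a+1}H_i)_b$ of weight $\poly(i)$.

Operators in the direction $a$ do not increase weight. By admissibility, those
in the direction $b$ multiply it by at most $\poly(i)$. So $M$ is a
bisimplicial group. The basis of $(H_i)_b$ gives a homomorphic section of
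$(\mathsf FH_i)_b\to(H_i)_b$ which preserves weight, and hence an extra
degeneracy for $M_{\bullet b}\to\mathcal H^c_b$.

Finally, $M_{a\bullet}$ is a directed union of groups treated in Step~2: take
$K_i\subset\mathsf F^aH_i$ to be generated by the elements of degree at most
$s$ and weight at most $s(i+1)^s$, and let $s$ grow. So $M_{a\bullet}$ is
$n$-connected, and Fact~\ref{falg}(ii) finishes the proof.
\end{proof}

\section{Short cycles in minimal groups}\label{sshort}
We now prove Proposition~\ref{pshort}. The plan is to introduce generators of
cost $2^i$ which stand for the $2^i$th powers of the cells. Proposition
\ref{pcurtis} will allow us to build the required cycle from $\poly(i)$ of
them. We then remove the factor $\poly(i)$ by arranging that generators of cost
$2^{i-j}$ are used only $\poly(j)$ times.

Fix $n_0$ larger than $n$ and than the degrees of the cells of $G$, and put
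$c=2^{n_0+1}$ and $V=G_{\rm ab}$. In this section a \emph{rational equivalence}
is a map inducing isomorphisms on $\pi_j\otimes\Q$ for $j<n_0$.

For integers $s\le t$, let $\mathsf T[s,t]$ be the chain complex with basis
$e_l$ ($s\le l\le t$) in degree $0$ and $e'_l$ ($s\le l<t$) in degree $1$, and
with $de'_l=2e_l-e_{l+1}$.

\begin{lema}\label{ltensor}
Let $s_\nu\le t_\nu$, for $1\le\nu\le q$, be integer sequences which are
$O(i+1)$. The complex of small sequences in
$\bigotimes_\nu\mathsf T[s_\nu,t_\nu]$ has homology only in degree $0$. The map
$e_l\mapsto2^l$ identifies this homology with the sequences in
$2^{\sum s_\nu}\Z$ bounded by $2^{\sum t_\nu}\poly(i)$.
\end{lema}
\begin{proof}
We may assume $s_\nu=0$. The differential of $\mathsf T[0,t]$ is multiplication
by $2-X$, from polynomials of degree less than $t$ to those of degree at most
$t$. Allow coefficients bounded by $2^a\poly(i)$, for any sequence $a\ge0$.
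Since $\|f\|_1\le\|(2-X)f\|_1$, the differential is injective and its image is
the kernel of evaluation at $2$. By binary expansion, evaluation is onto the
integer sequences bounded by $2^{a+t}\poly(i)$. These estimates are uniform,
and the other factors have rank $\poly(i)$. So we can remove one factor at a
time.
\end{proof}

A \emph{telescope} over $G$ is a cellular group $\widehat G$ with a
homomorphism $p:\widehat G\to G$, of the following form. For each cell $x$ of
$G$ and each $i\ge0$, there is a cell $x_i$ of the same degree and of
\emph{level} $i$, and a cell $x'_i$ of one degree more and of level $i+1$. The
level of a word is the greatest level of its letters. We require:
\begin{itemize}
\item[(T1)] $d_0x_i=r_i$ and $d_0x'_i=x_{i+1}^{-1}u_ix_i^2$, where $r_i$ and
$u_i$ are chains of $\Gamma_2\widehat G$ of level at most $(i+1)/2$ and length
$\poly(i)$, and $d_0u_i=r_{i+1}r_i^{-2}$. If $x$ has degree $1$, then
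$r_i=u_i=1$.
\item[(T2)] $px'_i=1$, $|px_i|=O(2^i)$, and $px_i\equiv x^{N_x2^i}$ modulo
$\Gamma_2G$, for some $N_x\ge1$.
\end{itemize}
Let $0\le a(i)\le i$ be a sequence of integers. The subgroups of level at most
$a(i)$ form an admissible sequence. Let $\hG(a)$ be its group of small
sequences. Let $\cN(a)$ be the group of sequences in $G/\Gamma_c$ of length at
most $2^{a(i)}\poly(i)$. As before, a superscript $q$ denotes the part lying in
$\Gamma_q$. By the bound on leading terms and Fact~\ref{falg}(iii), for $q<c$
the quotient $\cN^q(a)/\cN^{q+1}(a)$ is the group $\mathcal L^q(a)$ of
sequences in $L^qV$ of norm at most $2^{qa(i)}\poly(i)$.

\begin{lema}\label{lequiv}
For $q<c$, the map $p:\hG^q(a)\to\cN^q(a)$ is a rational equivalence. Every
chain of $\mathcal L^q(a)$ has a positive multiple which comes from a chain of
$\hG^q(a)$.
\end{lema}
\begin{proof}
Consider the map from small sequences in $\widehat G_{\rm ab}^{\otimes q}$ of
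level at most $a$ to sequences in $V^{\otimes q}$ of norm at most
$2^{qa}\poly(i)$. By (T2) and binary expansion, it is rationally onto in each
degree. The normalized complex of $V$ has zero differential. By (T1), that of
$\widehat G_{\rm ab}$, up to level $a$, is its tensor product with
$\mathsf T[0,a]$. By the Eilenberg--Zilber theorem and Lemma~\ref{ltensor}, our
map is therefore an isomorphism on all rational homotopy groups.

Rationally, the map $\hG^q(a)/\hG^{q+1}(a)\to\mathcal L^q(a)$ is a retract of
this one, by the Dynkin--Specht--Wever formula. This gives the second
assertion. The first follows from the five lemma and
Proposition~\ref{pcurtis}.
\end{proof}

\begin{lema}\label{lexist}
Every minimal group has a telescope.
\end{lema}
\begin{proof}
Add the cells one at a time. Suppose that we have a telescope over the subgroup
generated by the cells before $x$. Until $x_i$ is adjoined, all notation refers
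to this subgroup. If $x$ has degree $1$, put $px_i=x^{2^i}$. Otherwise let
$r=d_0x$, $a(i)=\lfloor i/2\rfloor$ and $a'(i)=a(i+1)$.

Since $r\in\Gamma_2$, the sequence $(r^{2^i})$ is a cycle of $\cN^2(a)$, by
Fact~\ref{falg}(iii). By Lemma~\ref{lequiv}, some cycle $(r_i)$ of $\hG^2(a)$
maps to $N_x$ times its class, with $N_x\ge1$. The class of
$(r_{i+1}r_i^{-2})$ then vanishes in $\cN^2(a')$, so it is torsion in
$\hG^2(a')$. Replace all the $r_i$ by a fixed power, and $N_x$ by the
corresponding multiple. This cycle now bounds a chain $(u_i)$ of $\hG^2(a')$.
Adjoin $x_i$ and $x'_i$ as in (T1).

By Fact~\ref{falg}(i), $pr_0=d_0v\cdot r^{N_x}$ for a chain $v$ of $\Gamma_2$.
Put
\[
px_0=vx^{N_x},\qquad px_{i+1}=pu_i\,(px_i)^2,\qquad px'_i=1.
\]
This commutes with $d_0$. Moreover $|px_{i+1}|\le2|px_i|+2^{i/2}\poly(i)$,
which gives (T2).
\end{proof}

Fix a telescope over $G$. For $0<\delta<1$, put
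$a(i)=i-\lfloor\delta i\rfloor$, a nondecreasing sequence. Call a sequence
$(v_i)$ of $n$-chains of $\widehat G$ \emph{good} if
\[
|pv_i|=O(2^i)\qquad\text{and}\qquad(d_0v_i)\in\hG(a).
\]
The good sequences form a group. It contains the $n$-chains of $\hG(a)$, since
$2^{a(i)}\poly(i)=O(2^i)$.

\begin{lema}\label{lshell}
Let $q<c$ and let $\zeta$ be an $n$-cycle of $L^qV$. There is $N\ge1$ such that
the following holds for all sufficiently small $\delta$. For any integers
$s_i=O(2^{qi})$, there is a good sequence $(v_i)$ such that $pv_i$ lies in
$\Gamma_qG$ and has leading term $Ns_i\zeta$.
\end{lema}
\begin{proof}
It is enough to treat $s_i=2^{qi}$. Indeed, in general we can write
$s_i=\sum_{l\le i}s_{il}2^{ql}$ with bounded $s_{il}$, and then the sequence
$\prod_{l\le i}v_l^{s_{il}}$ is good.

\emph{Step 1: a formal telescope.} Let $U$ have cells
$\mathsf x_l,\mathsf x'_l,\mathsf r_l,\mathsf u_l$ for each cell $x$ of $G$ and
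each $l\in\Z$, with $\mathsf x_l$ of the same degree as $x$ and
\[
d_0\mathsf r_l=1,\quad
d_0\mathsf u_l=\mathsf r_{l+1}\mathsf r_l^{-2},\quad
d_0\mathsf x_l=\mathsf r_l,\quad
d_0\mathsf x'_l=\mathsf x_{l+1}^{-1}\mathsf u_l\mathsf x_l^2 .
\]
When $x$ has degree $1$ we set $\mathsf r_l=\mathsf u_l=1$. Let $J$ be the
normal simplicial subgroup generated by all the $\mathsf r_l$ and
$\mathsf u_l$. In each degree, $U\to U/J$ has a homomorphic section which
preserves length.

The cells $\mathsf x_0$ generate in $U/J$ a group $F[S]$, where $S$ is a wedge
of spheres. Its abelianization is $V$. Choose a cycle $\zeta'$ of $L^qV$ which
the substitution $x\mapsto N_xx$ carries to a positive multiple of $\zeta$. The
Malcev Lie algebra of $F[S]/\Gamma_c$ is $\bigoplus_{s<c}L^sV\otimes\Q$,
compatibly with the simplicial operators. So a power of $\exp\zeta'$ is a cycle
of $\Gamma_qF[S]/\Gamma_c$. By Fact~\ref{falg}(i), it lifts to a cycle of
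$\Gamma_qF[S]$. Lift this further to a chain $\omega_0\in\Gamma_qU$ involving
only the cells $\mathsf x_0$ and $\mathsf r_0$. Then $d_0\omega_0\in J$.

\emph{Step 2: lowering the boundary.} In this step sequences are indexed by
$j\ge0$. Let $t(j)=0$ or $t(j)=-j$. For an integer $M\ge1$, put $M_j=M(j+1)$.
Allow the cells $\mathsf r_l,\mathsf u_l$ indexed as in $\mathsf T[-M_j,M_j]$,
and the cells $\mathsf x_l,\mathsf x'_l$ indexed as in $\mathsf T[-M_j,t(j)]$.
They generate an admissible sequence of subgroups of $U$. Let $\cJ(t)$ be the
union, over all $M$, of their groups of small sequences in $J\cap\Gamma_qU$.

We claim that $\cJ(-j)\subset\cJ(0)$ induces an isomorphism on
$\pi_{n-1}\otimes\Q$. The parts lying in $\Gamma_c$ are $(n_0-1)$-connected, by
Proposition~\ref{pcurtis} applied to these subgroups and to their images in
$U/J$. As in Lemma~\ref{lequiv}, it thus suffices to compare the complexes of
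small tensors having at least one factor $\mathsf r_l$ or $\mathsf u_l$. Filter
them by the number of such factors. The quotients are sums of tensor products
of complexes $\mathsf T$, at least one of which is $\mathsf T[-M_j,M_j]$. Apply
Lemma~\ref{ltensor} and let $M$ grow. For either choice of $t$, the homology of
such a product is the group of all sequences of dyadic rationals with numerator
and denominator at most $2^{O(j+1)}$. This proves the claim.

After raising $\omega_0$ to a power, the constant sequence $d_0\omega_0$ is
therefore homologous in $\cJ(0)$ to a cycle $(\beta_j)$ of $\cJ(-j)$. Changing
one term, we may take $\beta_0=d_0\omega_0$. The cycle
$(\beta_j^{-1}\beta_{j+1})$ of $\cJ(-j)$ bounds in $\cJ(0)$, so its class is
torsion. After raising $\omega_0$ and all the $\beta_j$ to another fixed power,
it bounds a chain $(\omega_{j+1})_{j\ge0}$ of $\cJ(-j)$. Thus
\[
d_0(\omega_0\omega_1\cdots\omega_j)=\beta_j\qquad\text{for all }j.
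\]
Fix an $M$ which serves for both $(\beta_j)$ and $(\omega_{j+1})$.

\emph{Step 3: substitution.} Let $\sigma_i$ send
$\mathsf x_l,\mathsf x'_l,\mathsf r_l,\mathsf u_l$ to
$x_{i+l},x'_{i+l},r_{i+l},u_{i+l}$. By (T1), it is a simplicial homomorphism on
the subgroup generated by the cells with $l\ge-i$. Let $\delta\le1/(8M)$ and
put
\[
v_i=\sigma_i(\omega_0\cdots\omega_j),\qquad j=\lfloor\delta i\rfloor .
\]
For the finitely many $i$ with $j=0$, this has level at most $i=a(i)$. For
$j\ge1$ we have $i\ge8$, and all the indices involved satisfy
$|l|\le2Mj\le i/4$. So $v_i$ is defined, and the cells
$\mathsf r_l,\mathsf u_l$ go to words of length $\poly(i)$ and level at most
$3i/4\le a(i)$. The other cells in $\beta_j$ go to level at most $i-j=a(i)$.
Hence $(d_0v_i)=(\sigma_i\beta_j)$ lies in $\hG(a)$. Also
\[
|pv_i|\le\sum_{s\le j}\poly(s)\bigl(2^{i-s}+2^{3i/4}\poly(i)\bigr)=O(2^i).
\]
Finally, $\sigma_i$ maps $J$ into $\Gamma_2\widehat G$. So the leading term of
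$pv_i$ depends only on the image of $\omega_0$ in $U/J$. By (T2) it equals
$N2^{qi}\zeta$, with $N$ independent of $i$ and $\delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pshort}]
Choose $\delta$ so small that Lemma~\ref{lshell} applies to a basis of the
$n$-cycles of $L^qV$, for every $q<c$. Put $z_i=z^{2^{ki}}$. By
Fact~\ref{falg}(iii), it has length $O(2^i)$ in $G/\Gamma_c$. We show by
induction on $q\le c$ that there are $N\ge1$ and a good sequence $v$ with
\[
pv_i\cdot z_i^{-N}\in\Gamma_qG\qquad\text{for all }i.
\]
For $q=1$ there is nothing to prove.

Assume the statement for some $q<c$, and let $\zeta_i\in L^qV$ be the leading
term of this element. It is a chain of norm $O(2^{qi})$. Its boundary is the
leading term of $p\,d_0v_i$, so $(d_0\zeta_i)\in\mathcal L^q(a)$. The
$n$-cycles are a direct summand of the finitely generated group of $n$-chains
of $L^qV$, and $d_0$ is injective on a complement. So $(\zeta_i)$ is the sum of
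a chain of $\mathcal L^q(a)$ and a combination of the basic cycles with
coefficients $O(2^{qi})$. By Lemmas~\ref{lequiv} and~\ref{lshell}, there are
$N'\ge1$ and a good sequence $v'$ such that $pv'_i\in\Gamma_qG$ has leading
term $N'\zeta_i$. The sequence $(v')^{-1}v^{N'}$ and the integer $NN'$ then
serve for $q+1$.

For $q=c$ we get $pv_i\equiv z_i^N$ modulo $\Gamma_cG$. So the cycle $d_0v$ of
$\hG(a)$ has trivial image in $\cN(a)$. By Lemma~\ref{lequiv}, after replacing
$v$ by a power we have $d_0v=d_0y$ for a chain $y$ of $\hG(a)$. The image of
$y$ in $\cN(a)$ is a cycle. Replace $v$ and $y$ by a common power. By the same
lemma, this cycle is then homologous to the image of a cycle $y'$ of $\hG(a)$.
Each replacement multiplies $N$ by a fixed positive integer. Put
\[
w_i=p(v_iy_i^{-1}y'_i).
\]
This is a cycle of $G$ of length $O(2^i)$. Its class in $\pi_n(G/\Gamma_c)$ is
$N2^{ki}[z]$, and $\pi_n(G/\Gamma_c)=\pi_nG$ by Fact~\ref{falg}(i).
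\end{proof}

\end{document}
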